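\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\toda}[1]{\langle f_n,\dots,f_1\rangle_{#1}}
\newcommand{\todacc}{\toda{\mathrm{cc}}}
\newcommand{\todaff}{\toda{\mathrm{ff}}}
\newcommand{\todafc}{\toda{\mathrm{fc}}}
\newcommand{\todaSS}{\toda{\mathrm{SS}}}
\newcommand{\Def}[1]{\textbf{\boldmath #1}}
\let\phi\varphi

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A direct comparison of Toda brackets]{A direct comparison of Toda
  brackets in $n$-angulated categories}
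\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, direct proof of the theorem of Frankland, Martensen and
  Thaule that the iterated cofiber, iterated fiber and fiber-cofiber Toda
  brackets in a pre-$n$-angulated category are equal. The proof is a single
  induction, makes no use of the indeterminacy, and covers the intermediate Toda
  brackets at the same time. Finally, we also shorten the proof of their
  comparison with $n$-fold Toda brackets in an ambient triangulated category.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Toda brackets come from the study of homotopy groups of spheres \cite{Toda}. In
a triangulated category, the bracket of three composable morphisms can be formed
by extending the first, the second or the third of them to a distinguished
triangle, and the outcome is the same \cite[Proposition~3.3]{CF}. Frankland,
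Martensen and Thaule \cite{FMT} carried these three constructions over to the
$n$-angulated categories of Geiss, Keller and Oppermann \cite{GKO}. Their main
theorem \cite[Theorem~4.9]{FMT} says that
\begin{equation}\label{eq:main}
  \todaff=\todafc=\todacc
\end{equation}
for composable morphisms with $f_{i+1}f_i=0$ in any pre-$n$-angulated category.

The two outer brackets are defined by one $n$-angle each, while the
fiber-cofiber bracket in the middle is defined by a staircase of $n$-angles.
Composing down the staircase shows that the middle bracket lies in the other
two. The content of the theorem is the converse, and \cite{FMT} obtains it
indirectly, through the indeterminacy subgroup. There it is shown that the outer
brackets do not depend on the chosen $n$-angle, that the middle bracket is
non-empty, that it is stable under the indeterminacy (with $n=3$ as a separate
case), and, by building a chain homotopy, that each outer bracket is a single
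coset. In \cite[Remark~4.10]{FMT}, direct arguments are mentioned for $n=3$ and
$n=4$ only, and these need the octahedral axiom. That axiom is a real
restriction; see \cite{CILLSZ,HHZ}. We know of no other proof of
\eqref{eq:main}.

\subsection*{Organization and main results}
Our aim is to prove \eqref{eq:main} by constructing the staircase, one row at a
time. None of the four steps just listed is needed. The idea is to keep the
morphism from the first row to the current row split monic in the degrees that
are still to come. A retraction then lets us give the next row the required
value, without ever revisiting an earlier row.

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:brackets}
recalls the definitions of the brackets. The proof of \eqref{eq:main} is in
Section~\ref{sec:coincide} and consists of one lemma and one induction. Since
the induction can start in any row, we get the agreement with the intermediate
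Toda brackets \cite[Theorem~5.2]{FMT}, which has a separate proof in
\cite{FMT}, as part of the same statement (Theorem~\ref{thm:main}). Nothing but
the axioms of a pre-$n$-angulated category is used.

Some ingredients are borrowed. The easy inclusion is proved as in
\cite[Lemma~4.4]{FMT}. Trivial $n$-angles are added to a staircase in
\cite[Lemma~4.7]{FMT}, in order to move an element by the indeterminacy. Making
a chain map degreewise split monic by adding a contractible complex to its
target is the classical mapping cylinder device. Our contribution is the
induction in Proposition~\ref{prop:key}.

Finally, Section~\ref{sec:higher}, which is not needed for \eqref{eq:main},
gives a direct proof of the other comparison theorem of \cite{FMT}: in a cluster
tilting subcategory, the bracket is the $n$-fold Toda bracket of the ambient
triangulated category up to a sign (Theorem~\ref{thm:higher}).

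\section{Preliminaries}
\label{sec:prelim}

\subsection*{Pre-\texorpdfstring{$n$}{n}-angulated categories}
Fix $n\geq3$ and an additive category $\C$ with an automorphism $\Sigma$. An
\Def{$n$-$\Sigma$-sequence} $Z$ is a diagram
\[
  Z_1\xrightarrow{z_1}Z_2\xrightarrow{z_2}\cdots\xrightarrow{z_{n-1}}Z_n
  \xrightarrow{z_n}\Sigma Z_1 .
\]
We extend it to all degrees $k\in\mathbb{Z}$ by $Z_{k+n}=\Sigma Z_k$ and
$z_{k+n}=\Sigma z_k$. A \Def{morphism} $\beta\colon Z\to Z'$ is then a family of
morphisms $\beta_k\colon Z_k\to Z'_k$ with $\beta_{k+1}z_k=z'_k\beta_k$ and
$\beta_{k+n}=\Sigma\beta_k$.

\begin{definition}[\cite{GKO}]
  The category $\C$ is \Def{pre-$n$-angulated} when it is equipped with a class
  of $n$-$\Sigma$-sequences, called \Def{$n$-angles}, subject to the following
  axioms.
  \begin{enumerate}[label=(N\arabic*)]
  \item Direct sums, direct summands and isomorphic copies of $n$-angles are
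    $n$-angles. So is $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$ for every
    object $A$. Every morphism of $\C$ is the first morphism of an $n$-angle.
  \item $(z_1,\dots,z_n)$ is an $n$-angle if and only if its rotation
    $(z_2,\dots,z_n,(-1)^n\Sigma z_1)$ is.
  \item For $n$-angles $Z$ and $Z'$, every pair $(\beta_1,\beta_2)$ with
    $\beta_2z_1=z'_1\beta_1$ extends to a morphism $Z\to Z'$.
  \end{enumerate}
\end{definition}

From now on $\C$ is pre-$n$-angulated. Let $T^k(A)$ be the sequence whose $k$th
morphism is $1_A$ and whose terms vanish in degrees not congruent to $k$ or
$k+1$ modulo $n$. By (N1) and (N2) it is an $n$-angle, called \Def{trivial}. We
use three standard consequences of the axioms.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For $1\leq k\leq n$, every morphism of $\C$ is the $k$th
  morphism of an $n$-angle.
\item\label{P2} For $n$-angles $Z$ and $Z'$ and any $k$, every pair
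  $(\beta_k,\beta_{k+1})$ with $\beta_{k+1}z_k=z'_k\beta_k$ extends to a
  morphism $Z\to Z'$.
\item\label{P3} In an $n$-angle $Z$ we have $z_{k+1}z_k=0$. If $gz_k=0$, then
  $g=hz_{k+1}$ for some $h$. If $z_{k+1}g=0$, then $g=z_kh$ for some $h$.
\end{enumerate}
The first two are (N1) and (N3) after rotation. The three claims in \ref{P3}
follow by applying \ref{P2} to the pairs $(1,z_k)$, $(0,g)$ and $(g,0)$,
respectively, between $Z$ and a trivial $n$-angle.

\subsection*{Duality}
For an $n$-angle $Z$, put $Z^{\op}_k=Z_{n+2-k}$ and $z^{\op}_k=z_{n+1-k}$. These
sequences make $(\C^{\op},\Sigma^{-1})$ pre-$n$-angulated. Indeed, the reversal
preserves trivial $n$-angles and turns rotation into its inverse, and the
existence statements in (N1) and (N3) become \ref{P1} and \ref{P2} with $k=n$.

\section{Toda brackets, ladders and staircases}
\label{sec:brackets}

We recall the brackets of \cite[Definition~3.1 and Section~5]{FMT}, giving names
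to the diagrams that define them. Throughout the rest of the paper,
\begin{equation}\label{eq:seq}
  X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_n}X_{n+1}
\end{equation}
is a diagram in $\C$ with $f_{i+1}f_i=0$ for $1\leq i\leq n-1$.

\begin{definition}
  Let $1\leq p\leq n$ and let $Y$ be an $n$-angle with $y_p=f_p$. A \Def{left
    ladder} on $Y$ is a family $\gamma_k\colon X_k\to Y_k$, $1\leq k\leq p$,
  with $\gamma_p=1$, that makes the upper part of the diagram below commute. A
  \Def{right ladder} on $Y$ is a family $\phi_k\colon Y_k\to X_k$,
  $p+1\leq k\leq n+1$, with $\phi_{p+1}=1$, that makes the lower part commute.
  \[
    \begin{tikzcd}
      X_1 \ar[r,"f_1"] \ar[d,"\gamma_1"] & \cdots \ar[r,"f_{p-1}"]
      & X_p \ar[d,equal]\\
      Y_1 \ar[r,"y_1"] & \cdots \ar[r,"y_{p-1}"] & X_p \ar[r,"f_p"]
      & X_{p+1} \ar[r,"y_{p+1}"] \ar[d,equal] & \cdots \ar[r,"y_n"]
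      & \Sigma Y_1 \ar[d,"\phi_{n+1}"]\\
      &&& X_{p+1} \ar[r,"f_{p+1}"] & \cdots \ar[r,"f_n"] & X_{n+1}
    \end{tikzcd}
  \]
  For $1\leq p\leq q\leq n$, a \Def{staircase from $p$ to $q$} is a sequence of
  morphisms of $n$-angles
  \[
    Z^p\xrightarrow{\beta^p}Z^{p+1}\xrightarrow{\beta^{p+1}}\cdots
    \xrightarrow{\beta^{q-1}}Z^q
    \qquad\text{with}\quad z^i_i=f_i \quad\text{and}\quad
    \beta^i_{i+1}=1_{X_{i+1}}.
  \]
  The $Z^i$ are its \Def{rows}, and $\beta^{q-1}\cdots\beta^p$ is its
  \Def{composite} (the identity if $p=q$).
\end{definition}

\begin{definition}\label{def:brackets}
  The following are subsets of $\C(\Sigma X_1,X_{n+1})$.
  \begin{itemize}
  \item The \Def{$[p]$-intermediate Toda bracket} $\toda{[p]}$ is the set of all
    $\phi_{n+1}\circ\Sigma\gamma_1$, where $\gamma$ and $\phi$ are a left and a
    right ladder on some $n$-angle $Y$ with $y_p=f_p$.
  \item The \Def{iterated cofiber Toda bracket} $\todacc$ is the case $p=1$,
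    where $\gamma_1=1$. The \Def{iterated fiber Toda bracket} $\todaff$ is the
    case $p=n$, where $\phi_{n+1}=1$.
  \item The \Def{fiber-cofiber Toda bracket} $\todafc$ is the set of all
    $b\circ\Sigma(\theta_1a)$, where $\theta\colon Z^2\to Z^{n-1}$ is the
    composite of a staircase from $2$ to $n-1$, and where
    $a\colon X_1\to Z^2_1$ and $b\colon\Sigma Z^{n-1}_1\to X_{n+1}$ satisfy
    $z^2_1a=f_1$ and $bz^{n-1}_n=f_n$.
  \end{itemize}
\end{definition}

In the last definition, \ref{P1} and \ref{P2} extend the pairs $(a,1_{X_2})$ and
$(1_{X_n},b)$ to two further steps $Z^1\to Z^2$ and $Z^{n-1}\to Z^n$.
Conversely, two such steps provide $a$ and $b$. Therefore
\begin{equation}\label{eq:fc}
  \todafc=\{\theta_{n+1}\mid\theta\text{ is the composite of a staircase from
    $1$ to $n$}\}.
\end{equation}

\section{The Toda brackets coincide}
\label{sec:coincide}

In this section we turn every ladder into a staircase. The following lemma
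supplies the rows.

\begin{lemma}\label{lem:row}
  Let $Z$ be an $n$-angle, let $1\leq j\leq n$, and let $b\colon Z_{j+1}\to B$
  be any morphism. Then there is a morphism of $n$-angles $\beta\colon Z\to Z'$
  with
  \[
    z'_j=bz_j,\qquad\beta_j=1,\qquad\beta_{j+1}=b,
  \]
  such that $\beta_k$ is split monic for $j+3\leq k\leq j+n$.
\end{lemma}

\begin{proof}
  By \ref{P1} and \ref{P2}, some morphism of $n$-angles $\alpha\colon Z\to W$
  satisfies the three equations. Let $\tau^k\colon Z\to T^k(Z_{k+1})$ be the
  morphism given by $z_k$ in degree $k$ and by the identity in degree $k+1$, and
  put
  \[
    \beta=(\alpha,(\tau^k)_k)\colon Z\longrightarrow
    Z'=W\oplus\bigoplus_{k=j+2}^{j+n-2}T^k(Z_{k+1}).
  \]
  The added summands vanish in degrees $j$ and $j+1$, so the three equations
  still hold. For $j+3\leq k<j+n$, one component of $\beta_k$ is the identity
  $\tau^{k-1}_k$. Lastly, $\beta_{j+n}=\Sigma\beta_j=1$.
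\end{proof}

\begin{proposition}\label{prop:key}
  Let $1\leq p\leq n$ and let $Y$ be an $n$-angle with $y_p=f_p$.
  \begin{enumerate}
  \item A morphism $Y_{n+1}\to X_{n+1}$ equals $\phi_{n+1}$ for a right ladder
    $\phi$ on $Y$ if and only if it equals $\theta_{n+1}$ for the composite
    $\theta$ of a staircase from $p$ to $n$ with $Z^p=Y$.
  \item A morphism $X_1\to Y_1$ equals $\gamma_1$ for a left ladder $\gamma$ on
    $Y$ if and only if it equals $\theta_1$ for the composite $\theta$ of a
    staircase from $1$ to $p$ with $Z^p=Y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Duality exchanges left and right ladders, and it takes staircases from $1$ to
  $p$ to staircases from $n+1-p$ to $n$. So it is enough to prove (1).

  \textbf{From a staircase to a ladder.} Let $\theta^i\colon Y\to Z^i$ be the
  composite down to row $i$, and put $\phi_{i+1}=\theta^i_{i+1}$ for
  $p\leq i\leq n$. Then $\phi_{p+1}=1$. For $i>p$ we have $\theta^i_i=\phi_i$,
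  as $\beta^{i-1}_i=1$, and hence $\phi_{i+1}y_i=f_i\phi_i$. Thus $\phi$ is a
  right ladder with $\phi_{n+1}=\theta^n_{n+1}$.

  \textbf{From a ladder to a staircase.} Let $\phi$ be a right ladder on $Y$. By
  induction on $i=p,\dots,n$, we construct a staircase from $p$ to $i$ whose
  composite $\theta\colon Y\to Z^i$ satisfies
  \begin{equation}\label{eq:invariant}
    \theta_{i+1}=\phi_{i+1},\qquad
    \theta_k\text{ is split monic for }i+3\leq k\leq n+2 .
  \end{equation}
  The case $i=n$ is our claim. For $i=p$, take $\theta=1_Y$.

  Assume \eqref{eq:invariant} for some $i<n$, write $Z=Z^i$, and let $r$ be a
  retraction of $\theta_{i+3}$. We look for a morphism $b$ that makes the
  following diagram commute and has $b\theta_{i+2}=\phi_{i+2}$.
  \[
    \begin{tikzcd}[column sep=large]
      Y_{i+1} \ar[r,"y_{i+1}"] \ar[d,"\phi_{i+1}"]
      & Y_{i+2} \ar[r,"y_{i+2}"] \ar[d,"\theta_{i+2}"]
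      & Y_{i+3} \ar[d,tail,"\theta_{i+3}"]\\
      X_{i+1} \ar[r,"z_{i+1}"] \ar[d,equal]
      & Z_{i+2} \ar[r,"z_{i+2}"] \ar[d,dashed,"b"] & Z_{i+3}\\
      X_{i+1} \ar[r,"f_{i+1}"] & X_{i+2}
    \end{tikzcd}
  \]
  Since $f_{i+1}z_i=f_{i+1}f_i=0$, property \ref{P3} gives
  $g\colon Z_{i+2}\to X_{i+2}$ with $gz_{i+1}=f_{i+1}$. Now
  \[
    (\phi_{i+2}-g\theta_{i+2})y_{i+1}=f_{i+1}\phi_{i+1}-gz_{i+1}\phi_{i+1}=0,
  \]
  so \ref{P3} gives $h\colon Y_{i+3}\to X_{i+2}$ with
  $\phi_{i+2}-g\theta_{i+2}=hy_{i+2}$. Put
  \[
    b=g+hrz_{i+2}.
  \]
  Then $bz_{i+1}=f_{i+1}$ and
  $b\theta_{i+2}=g\theta_{i+2}+hr\theta_{i+3}y_{i+2}=\phi_{i+2}$.

  Lemma~\ref{lem:row}, applied to $b$ with $j=i+1$, gives the next step
  $\beta^i\colon Z^i\to Z^{i+1}$. It equals $b$ in degree $i+2$ and is split
  monic in degrees $i+4,\dots,i+n+1$. As $i+n+1\geq n+2$, the composite
  $\beta^i\theta$ satisfies \eqref{eq:invariant} for $i+1$.
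\end{proof}

We obtain Theorems 4.9 and 5.2 of \cite{FMT} by cutting a staircase in two.

\begin{theorem}\label{thm:main}
  Let $\C$ be a pre-$n$-angulated category, and let $f_1,\dots,f_n$ be
  composable morphisms in $\C$ with $f_{i+1}f_i=0$ for $1\leq i\leq n-1$. Then
  $\toda{[p]}=\todafc$ for all $1\leq p\leq n$. In particular,
  \[
    \todaff=\todafc=\todacc .
  \]
\end{theorem}

\begin{proof}
  A staircase from $1$ to $n$ amounts to an $n$-angle $Y$ with $y_p=f_p$, a
  staircase from $1$ to $p$ ending in $Y$, and a staircase from $p$ to $n$
  starting in $Y$. Write $\theta'$ and $\theta''$ for the composites of these
  two pieces. By \eqref{eq:fc}, the fiber-cofiber bracket is the set of all
  $\theta''_{n+1}\circ\Sigma\theta'_1$. By Proposition~\ref{prop:key}, this is
  the set of all $\phi_{n+1}\circ\Sigma\gamma_1$ for ladders $\gamma$ and $\phi$
  on such a $Y$, which is $\toda{[p]}$.
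\end{proof}

\begin{remark}
  The hypothesis $f_{i+1}f_i=0$ was used only to produce $g$, and for $n\geq4$
  the theorem fails without it \cite[Example~4.11]{FMT}. Some care in choosing
  the rows is also unavoidable, since rows fixed in advance need not give the
  whole bracket \cite[Remark~4.3]{FMT}. For $n=3$, the direct sum in
  Lemma~\ref{lem:row} is empty and the argument applies unchanged.
\end{remark}

\section{Comparison with the higher order bracket}
\label{sec:higher}

In this section $d=n-2$, and $\Sigma$ is the suspension automorphism of a
triangulated category $\T$. Let $\C\subseteq\T$ be a $d$-cluster tilting
subcategory with $\Sigma^d\C=\C$. In particular,
\begin{equation}\label{eq:vanish}
  \T(\Sigma^jA,B)=0\qquad\text{for }A,B\in\C\text{ and }0<j<d.
\end{equation}
By \cite[Theorem~1]{GKO}, the pair $(\C,\Sigma^d)$ is $n$-angulated. Its
$n$-angles are the sequences $W$ in $\C$ for which there are distinguished
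triangles
\begin{equation}\label{eq:GKO}
  A_k\xrightarrow{b_k}W_k\xrightarrow{c_k}A_{k+1}\xrightarrow{a_k}\Sigma A_k,
  \qquad 2\leq k\leq n-1,
\end{equation}
with $A_2=W_1$, $A_n=W_n$ and, writing $b_n=1$,
\[
  w_1=b_2,\qquad w_k=b_{k+1}c_k\quad(2\leq k\leq n-1),\qquad
  w_n=(\Sigma^{d-1}a_2)\cdots(\Sigma a_{n-2})\,a_{n-1}.
\]
We use the $n$-fold Toda bracket of Shipley \cite{Shipley} and Sagave
\cite{Sagave}, with the conventions of \cite[Definition~9.1]{FMT}. The
isomorphism $q_1$ appearing there is taken to be an identity, which does not
affect the bracket.

\begin{definition}
  A \Def{filtered object} $F$ based on $(f_{n-1},\dots,f_2)$ consists of
  $F_1=X_n$, $q_1=1$, and distinguished triangles
  \[
    F_j\xrightarrow{i_j}F_{j+1}\xrightarrow{q_{j+1}}\Sigma^jX_{n-j}
    \xrightarrow{e_j}\Sigma F_j
    \qquad\text{with}\quad(\Sigma q_j)e_j=\Sigma^jf_{n-j}
  \]
  for $1\leq j\leq d$. Write $\sigma_F=i_d\cdots i_1\colon X_n\to F_{d+1}$ and
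  $q_F=q_{d+1}\colon F_{d+1}\to\Sigma^dX_2$, so that $q_F\sigma_F=0$. The
  \Def{$n$-fold Toda bracket} $\todaSS$ is the set of all composites
  \[
    \Sigma^dX_1\xrightarrow{\nu}F_{d+1}\xrightarrow{\mu}X_{n+1}
    \qquad\text{with}\quad q_F\nu=\Sigma^df_1
    \quad\text{and}\quad\mu\sigma_F=f_n,
  \]
  where $F$ ranges over these filtered objects.
\end{definition}

The next lemma is essentially due to Sagave \cite[Lemmas 4.8 and 4.9 and the
proof of Proposition~4.10]{Sagave}; compare also Orlov's results on convolutions
\cite[Section~1]{Orlov}. We include the proof.

\begin{lemma}\label{lem:filtered}
  \leavevmode
  \begin{enumerate}
  \item There are a filtered object $F$ based on $(f_{n-1},\dots,f_2)$ and a
    morphism $\nu$ with $q_F\nu=\Sigma^df_1$.
  \item Let $F$ and $G$ be filtered objects based on $(f_{n-1},\dots,f_2)$ and
    on morphisms $(w_{n-1},\dots,w_2)$ in $\C$, respectively. Let
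    $\gamma_k\colon X_k\to W_k$, $2\leq k\leq n$, satisfy
    $\gamma_{k+1}f_k=w_k\gamma_k$ for $2\leq k<n$. Then there is
    $u\colon F_{d+1}\to G_{d+1}$ with $u\sigma_F=\sigma_G\gamma_n$ and
    $q_Gu=(\Sigma^d\gamma_2)q_F$.
  \item If $B\in\C$ and $v\colon F_{d+1}\to B$ satisfies $v\sigma_F=0$, then $v$
    factors through $q_F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For any filtered object $F$ based on morphisms in $\C$, any $A\in\C$ and
  $1\leq j\leq d$,
  \begin{equation}\label{eq:inj}
    \text{composition with $\Sigma q_j$ is injective on
      $\T(\Sigma^jA,\Sigma F_j)$.}
  \end{equation}
  This is clear for $j=1$. For $j>1$, the kernel is the image of
  $\T(\Sigma^jA,\Sigma F_{j-1})$. That group vanishes by \eqref{eq:vanish},
  because $\Sigma F_{j-1}$ is an iterated extension of objects of
  $\Sigma\C,\dots,\Sigma^{j-1}\C$.

  \textbf{(1)} Start with $e_1=\Sigma f_{n-1}$. Given $e_j$, complete it to a
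  distinguished triangle. Since $f_{n-j}f_{n-j-1}=0$, we get
  $e_j\circ\Sigma^jf_{n-j-1}=0$ from \eqref{eq:inj}. Hence
  $\Sigma^jf_{n-j-1}=q_{j+1}\nu_j$ for some $\nu_j$. Put $e_{j+1}=\Sigma\nu_j$
  if $j<d$, and put $\nu=\nu_d$.

  \textbf{(2)} Start with $u_1=\gamma_n$. Suppose that $j\leq d$ and that
  $u_j\colon F_j\to G_j$ satisfies $q_ju_j=(\Sigma^{j-1}\gamma_{n-j+1})q_j$.
  Composing $(\Sigma u_j)e_j$ and $e_j(\Sigma^j\gamma_{n-j})$ with $\Sigma q_j$
  gives $\Sigma^j(\gamma_{n-j+1}f_{n-j})$ and $\Sigma^j(w_{n-j}\gamma_{n-j})$,
  which agree. So the two morphisms are equal by \eqref{eq:inj}, and there is a
  morphism of triangles $(u_j,u_{j+1},\Sigma^j\gamma_{n-j})$. Take $u=u_{d+1}$.

  \textbf{(3)} By \eqref{eq:vanish}, restriction along $i_j$ is injective on
  $\T(F_{j+1},B)$ for $1\leq j<d$. Hence $vi_d=0$, and the last triangle gives
  the factorization.
\end{proof}

In \cite{FMT}, a filtered object is assembled from all the rows of a staircase
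and two cosets are then compared. We use the iterated fiber bracket instead. Its
one $n$-angle is already a filtered object, by the rotation of triangles that
also produces the sign in \cite{FMT}. For the relation between these $n$-angles
and higher Toda brackets, see also \cite[Section~4.1]{JM}.

\begin{theorem}[{\cite[Theorem~9.3]{FMT}}]\label{thm:higher}
  Let $\varepsilon=(-1)^{\sum_{\ell=1}^{n-3}\ell}$. For a diagram \eqref{eq:seq}
  in $\C$ with $f_{i+1}f_i=0$ for $1\leq i\leq n-1$, the bracket of
  Theorem~\ref{thm:main} equals $\varepsilon\todaSS$.
\end{theorem}

\begin{proof}
  \textbf{Setup.} Let $W$ be any $n$-angle with $w_n=f_n$ and let $\gamma$ be
  any left ladder on it. Such data exist: use \ref{P1}, and then find
  $\gamma_{n-1},\dots,\gamma_1$ in turn by \ref{P3}. Independently, let
  $(F,\nu)$ be any pair as in Lemma~\ref{lem:filtered}(1).

  For $1\leq j\leq d$ and $k=n-j$, rotating \eqref{eq:GKO} $3j-1$ times and
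  cancelling two equal signs gives the distinguished triangle
  \[
    \Sigma^{j-1}A_{k+1}\xrightarrow{(-1)^{j-1}\Sigma^{j-1}a_k}\Sigma^jA_k
    \xrightarrow{\Sigma^jb_k}\Sigma^jW_k\xrightarrow{\Sigma^jc_k}\Sigma^jA_{k+1}.
  \]
  These triangles form a filtered object $G$ based on $(w_{n-1},\dots,w_2)$,
  with
  \[
    G_{d+1}=\Sigma^dW_1=X_{n+1},\qquad\sigma_G=\varepsilon f_n,\qquad
    q_G=\Sigma^dw_1 .
  \]
  So Lemma~\ref{lem:filtered}(2) gives $u\colon F_{d+1}\to X_{n+1}$ with
  \begin{equation}\label{eq:u}
    u\sigma_F=\varepsilon f_n\qquad\text{and}\qquad
    (\Sigma^dw_1)u\nu=\Sigma^d(\gamma_2f_1).
  \end{equation}

  \textbf{First inclusion.} By \eqref{eq:u} we have
  $(\Sigma^dw_1)(\Sigma^d\gamma_1-u\nu)=0$, so \ref{P3} gives
  $h\colon\Sigma^dX_1\to X_n$ with $\Sigma^d\gamma_1=u\nu+f_nh$. Then
  \[
    \varepsilon\Sigma^d\gamma_1=(\varepsilon u)(\nu+\varepsilon\sigma_Fh)
    \in\todaSS,
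  \]
  since $\varepsilon u\sigma_F=f_n$ and
  $q_F(\nu+\varepsilon\sigma_Fh)=\Sigma^df_1$. As $(W,\gamma)$ was arbitrary,
  this proves $\todaff\subseteq\varepsilon\todaSS$.

  \textbf{Second inclusion.} Let $\mu$ satisfy $\mu\sigma_F=f_n$. By
  \eqref{eq:u} and Lemma~\ref{lem:filtered}(3), we have
  $\varepsilon\mu=u+(\Sigma^dt)q_F$ for some $t\colon X_2\to W_1$. Define
  $\delta\colon X_1\to W_1$ by
  \[
    \Sigma^d\delta=\varepsilon\mu\nu=u\nu+\Sigma^d(tf_1).
  \]
  Then $w_1\delta=(\gamma_2+w_1t)f_1$ by \eqref{eq:u}. Since $w_2w_1=0$, the
  family $(\delta,\gamma_2+w_1t,\gamma_3,\dots,\gamma_n)$ is a left ladder on
  $W$, and so $\varepsilon\mu\nu\in\todaff$. As $(F,\nu,\mu)$ was arbitrary,
  this proves $\varepsilon\todaSS\subseteq\todaff$.
\end{proof}

\end{document}
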